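\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\oW}{\overline{W}}

\begin{document}

\title{\Large\bf Stability of Wave Patterns of Arbitrary Strength for the Inflow Problem of Full Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inflow problem for the full compressible Navier-Stokes equations on the half line. Qin and Wang proved that the superposition of a transonic boundary layer, a 1-rarefaction wave, a viscous contact wave and a 3-rarefaction wave is asymptotically stable when all four waves are weak. We remove the restriction on all four strengths, for every adiabatic exponent $\gamma>1$ and all positive viscosity and heat conductivity. A solution which is $H^1$-close to the wave pattern, at a sufficiently late stage of its spreading, exists globally and converges to it uniformly. When the boundary layer is weak, and also for the Cauchy problem, the perturbation may have any prescribed size while the other three waves remain arbitrarily strong. The proof rests on a relative entropy weighted by the total stress and on a finite-dimensional modulation of the contact wave.
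\end{abstract}

{\bf AMS SC2020:} 35Q30, 35B40, 35B35, 76N10

\section{Introduction}

A viscous, heat-conducting gas on the half line $\R_+=(0,+\infty)$ obeys, in Eulerian coordinates,
\begin{equation}\label{euler}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
\big[\rho(e+\tfrac12u^2)\big]_t+\big[\rho u(e+\tfrac12u^2)+pu\big]_x=(\kappa\theta_x+\mu uu_x)_x .
\end{cases}
\end{equation}
We take the gas to be ideal and polytropic, so that with $v=1/\rho$,
\[
p=\frac{R\theta}{v},\qquad e=c_v\theta,\qquad c_v=\frac{R}{\gamma-1}.
\]
The constants $R,\mu,\kappa>0$ and $\gamma>1$ are arbitrary. Write $w=(v,u,\theta)$. In the inflow problem one prescribes a far field state $w_+$ and a boundary state $w_-$ with $u_->0$.

According to Matsumura's classification \cite{M}, the large-time behavior should be described by the viscous versions of the Riemann waves together with a stationary boundary layer solution (BL-solution). The barotropic case was treated by Matsumura and Nishihara \cite{MN}. For the full system, Huang, Li and Shi \cite{HLS} and Qin and Wang \cite{QW09} proved the stability of patterns containing a weak subsonic layer. In \cite{QW11}, Qin and Wang found the four-wave pattern made of a transonic layer, a 1-rarefaction wave, a viscous contact wave and a 3-rarefaction wave. They proved that it is stable when the total strength and the $H^1$ perturbation are both small.

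Let us recall what is known beyond these smallness conditions. Strong rarefaction waves can be handled by starting from a widely spread profile \cite{NYZ,QW09}. Recently Huang, Kang, Lee and Oh \cite{HKLO} treated, for $1<\gamma\le2$, the pattern in which a 3-shock replaces the 3-rarefaction wave. Their 1-rarefaction wave may be strong, but the layer, the contact wave and the shock are weak. Layers of large amplitude were constructed by Wang, Yang and Yu \cite{WYY}. Their stability cannot be taken for granted, since Serre and Zumbrun \cite{SZ} exhibited unstable boundary layers for a perfect gas. For the contact wave, the method of Huang, Li and Matsumura \cite{HLM} requires a small temperature jump. Zheng's preprint \cite{Z1} considers a single strong contact wave, with a specially prepared profile in place of the self-similar one and with perturbations small in $L^2$; see also \cite{Z2}. Large perturbations of weak waves were treated by Huang and Wang \cite{HW} for the Cauchy problem (see \cite{LL26} for decay rates), and Hong and Wang \cite{HoW} studied large perturbations of a boundary layer. We know of no stability theorem for a strong inflow layer of \eqref{euler} with general $\gamma$, or for a composite wave containing a strong contact wave.

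We work in the Lagrangian mass coordinate $x$. The boundary is then $x=-\nu t$, where $\nu=u_-/v_->0$. With $\xi=x+\nu t$ and $D=\partial_t+\nu\partial_\xi$, the problem becomes
\begin{equation}\label{NS}
\begin{cases}
Dv=u_\xi,\qquad Du+\Sigma_\xi=0,\qquad c_vD\theta+\Sigma u_\xi=k_\xi,& t>\ell,\ \xi>0,\\
w(t,0)=w_-,\qquad w(\ell,\xi)=w_0(\xi)\to w_+\ \ (\xi\to+\infty),
\end{cases}
\end{equation}
where
\[
\Sigma=p-\mu\frac{u_\xi}{v},\qquad k=\kappa\frac{\theta_\xi}{v}.
\]
The system is autonomous, so the initial time $\ell$ has no dynamical meaning. It only fixes the width of the waves with which $w_0$ is compared.

Let $\lambda_3=-\lambda_1=\sqrt{R\gamma\theta}/v$. For a left state $w_l$ and a right state $w_r$ we use the following wave curves. Each of them contains the trivial wave $w_l=w_r$.
\begin{itemize}
\item $w_l\in BL(w_r)$ if the two states are joined by one of the layers of Lemma \ref{L:WYY}.
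\item $w_l\in CD(w_r)$ if $u_l=u_r$ and $p_l=p_r$.
\item $w_l\in R_i(w_r)$, $i=1,3$, if the states have the same entropy, $\lambda_i(w_l)\le\lambda_i(w_r)$, and $u_l=u_r-\int_{v_r}^{v_l}\lambda_i\,dv$ along the isentrope.
\end{itemize}
Roughly speaking, we prove the following.
\begin{itemize}
\item The pattern $BL$-$R_1$-$CD$-$R_3$ is asymptotically stable \emph{whatever the strengths of its four waves}. If the layer is weak or absent, the perturbation may also have any prescribed $H^1$ size.
\end{itemize}

Two new ingredients are needed. For the layer, we weight the volume part of the relative entropy by the total stress of the profile instead of its pressure. The viscous terms then form an exact square. The heat flux is controlled by an inequality which holds along the whole orbit of the layer (Lemma \ref{L:layer}).

For the contact wave, the energy identity contains a term which is critical in time and has no small coefficient. We add to the profile finitely many decaying modes of the linearized diffusion equation, and let the perturbation drive their amplitudes. This damps the low modes at any desired rate, while heat conduction controls the high ones. The idea is modelled on the dynamical shifts used for shocks \cite{KVW} and on finite-dimensional feedback control \cite{AT}. The pressure estimate in Lemma \ref{L:press} is a variant of one in \cite{HLM,QW11}. The bounds for large data adapt arguments of Kazhikhov and Shelukhin \cite{KS}, Jiang \cite{J}, and Li and Liang \cite{LL}, as was done in \cite{HW}.

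Section 2 describes the waves and states the theorems. Section 3 contains the interaction estimates, the energy estimates and the proofs of the theorems.

\medskip\noindent\emph{Notations.} The norms of $L^2$, $H^1$ and $L^\infty$ in $\xi$ are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. An unmarked $\int$ is over $\xi\in\R_+$. The constants $c,C>0$ depend only on the gas and on the constant states. We put $\Phi(s)=s-1-\ln s$.

\section{Preliminaries and Main Result}

We consider states satisfying
\begin{equation}\label{pattern}
w_-\in BL(w_*),\quad w_*\in R_1(w_m),\quad w_m\in CD(w^*),\quad w^*\in R_3(w_+),
\end{equation}
where either
\begin{equation}\label{sonic}
u_*=\sqrt{R\gamma\theta_*},\qquad\text{or}\qquad 0<u_*<\sqrt{R\gamma\theta_*}\ \text{ and }\ w_m=w_* .
\end{equation}
The first case is the transonic pattern of \cite{QW11}. The second is the subsonic pattern of \cite{QW09} with an expanding layer.

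\subsection{Boundary layer solution}

\begin{lemma}[{\cite[Theorem 2.1]{WYY}}]\label{L:WYY}
Let $0<u_*\le\sqrt{R\gamma\theta_*}$. There is a curve in the $(u,\theta)$-plane, defined for $0<u<u_*$, with the following property. If $(u_-,\theta_-)$ lies on it and $u_-/v_-=u_*/v_*$, then \eqref{NS} has a stationary solution $W^b=(V^b,U^b,\Theta^b)(\xi)$ joining $w_-$ to $w_*$, with
\[
V^b_\xi>0,\quad U^b_\xi>0,\quad \Theta^b_\xi<0,\qquad |\partial_\xi^n(W^b-w_*)|\le C_n(1+\xi)^{-n-1}\quad(n\ge0).
\]
If $u_*=\sqrt{R\gamma\theta_*}$, there is no other nonconstant layer.
\end{lemma}

The strength of the layer is $\delta_b=v_*-v_-$. Layers with the same $w_*$ are translates of one orbit, so all bounds for them are uniform for $\delta_b\le v_*/2$. Put $\Pi^b=R\Theta^b/V^b-\mu U^b_\xi/V^b$ and $h^b=\kappa\Theta^b_\xi/V^b$.

\begin{lemma}\label{L:layer}
For every layer of Lemma \ref{L:WYY} we have $\Pi^b\ge p_*$, $\nu\Pi^b_\xi=-\nu^2U^b_\xi$, and
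\begin{equation}\label{layerbd}
|W^b_\xi|+|W^b_{\xi\xi}|\le CU^b_\xi\le C\min\{\delta_b,(1+\xi)^{-2}\}.
\end{equation}
Moreover, there is a constant $G_0<2$ such that
\begin{equation}\label{layerkey}
h^b_\xi\ge0,\qquad (h^b)^2\le G_0\,\frac{\kappa\Theta^b}{V^b}\,\Pi^bU^b_\xi .
\end{equation}
\end{lemma}

\begin{proof}
We drop the superscript and use $z=v_*-V\in(0,\delta_b]$ as a variable. Integrating the stationary equations gives $U=\nu V$, $\Pi=p_*+\nu^2z$, $\mu U_\xi=J$ and $h=-\nu H$, where
\[
J=R\Theta-V\Pi>0,\qquad H=p_*z+\tfrac12\nu^2z^2-c_v(\Theta-\theta_*)>0 .
\]
Hence
\[
\Theta_z=\frac{\mu\nu^2}{\kappa}\frac{VH}{J}>0,\qquad H_z=\Pi-c_v\Theta_z,\qquad J_z=R\Theta_z+\Pi-\nu^2V .
\]
Since $\nu^2v_*\le\gamma p_*$, we also have $J_z+(\gamma-1)H_z=\gamma\Pi-\nu^2V>0$.

We first show that $H_z>0$. At a zero of $H_z$ we have $J_z>0$, so $(VH/J)_z<0$ and $H_{zz}=\nu^2-c_v\Theta_{zz}>0$. Thus $H_z$ stays positive once it is positive. It is positive at points arbitrarily near $z=0$, because $H>0=H(0+)$. So $H_z>0$ everywhere. Consequently $h_\xi=H_zU_\xi>0$ and $0<\Theta_z<\Pi/c_v$. The last bound and the autonomous equations for $(V,\Theta)$ give \eqref{layerbd}.

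Next, $h^2=G\,(\kappa\Theta/V)\,\Pi U_\xi$ with
\[
G=\frac{H\Theta_z}{\Pi\Theta}=\frac{\mu\nu^2}{\kappa}\frac{VH^2}{J\Pi\Theta},\qquad G(0+)=0 .
\]
Suppose that $G$ reaches the value $2$, and consider the first such point. Since $H_z<\Pi$ and $\Pi$ increases, $H\le z\Pi$. At this point, therefore,
\[
R\Theta_z=\frac{2\Pi R\Theta}{H}\ge\frac{2R\Theta}{z}>\frac{2V\Pi}{z}>2\nu^2V,
\]
so that $J_z>0$. But then
\[
\frac{G_z}{G}=\frac{2H_z}{H}-\frac{\Theta_z}{\Theta}-\frac1V-\frac{J_z}{J}-\frac{\nu^2}{\Pi}<\frac{2\Pi}{H}-\frac{\Theta_z}{\Theta}=0,
\]
which is impossible at a first crossing. Hence $G_0=\max_{[0,\delta_b]}G<2$.
\end{proof}

\subsection{Viscous contact wave}

Let $a=(\gamma-1)\kappa p_m/(\gamma R^2)$ and $\eta=(\xi-\nu t)/\sqrt t$. For any $\theta_m,\theta^*>0$ the problem
\[
a(\ln\Theta^s)''+\tfrac12\eta(\Theta^s)'=0,\qquad\Theta^s(-\infty)=\theta_m,\quad\Theta^s(+\infty)=\theta^*
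\]
has a unique solution, which is monotone \cite{DP}. Integrating once gives, for a constant $d$,
\[
(\ln\Theta^s)'=d\,g,\qquad g(\eta)=\exp\Big(-\frac1{2a}\int_0^\eta y\,\Theta^s(y)\,dy\Big)\le e^{-c\eta^2}.
\]
We do not assume that $d$ is small. The contact wave is $\oW^d=(R\Theta^s/p_m,\,u_m,\,\Theta^s)$.

\begin{lemma}\label{L:modes}
There are numbers $0=\tau_0\le\tau_1\le\dots\to\infty$ and smooth functions $e_j(\eta)$, each decaying like a Gaussian together with all its derivatives, such that
\begin{equation}\label{eigen}
a(e_j/\Theta^s)''+\tfrac12\eta e_j'+(\tau_j+\tfrac12)e_j=0 .
\end{equation}
For $F\in H^1(\R)$ and $N\ge1$, with integrals over $\eta\in\R$,
\begin{equation}\label{gap}
0\le\int\Theta^sgF^2\,d\eta-\sum_{j<N}\Big(\int Fe_j\,d\eta\Big)^2\le\frac a{\tau_N}\int g(F')^2\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Consider the form $a\int g(F')^2$ in $L^2(\Theta^sg\,d\eta)$. The identity $-\int\eta g'F^2=\int g(F^2+2\eta FF')$ gives $\int\eta^2gF^2\le C\int g(F^2+(F')^2)$, so the form domain is compactly embedded. Hence there is an orthonormal basis $(\omega_j)$ with $-a(g\omega_j')'=\tau_j\Theta^sg\omega_j$, and $\tau_0=0$ is simple. Put $e_j=\Theta^sg\omega_j$. Then \eqref{gap} is the spectral theorem, and \eqref{eigen} follows from $a(e_j/\Theta^s)'=ag\omega_j'-\frac12\eta e_j$.

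By the Cauchy--Schwarz inequality, $|\omega_j|\le C_j(1+|\eta|)^{1/2}g^{-1/2}$, so $e_j$ has Gaussian decay. The same holds for $ag\omega_j'$, which lies in $L^2$ and has derivative $-\tau_je_j$. Thus $e_j'$ has Gaussian decay, and \eqref{eigen} gives it for the higher derivatives.
\end{proof}

Given $C^1$ functions $y_0(t),\dots,y_{N-1}(t)$, put $\sigma=t^{-1/4}\sum_{j<N}y_j(t)e_j(\eta)$. The \emph{modulated contact wave} $W^d=(V^d,U^d,\Theta^d)$ is
\begin{equation}\label{Wd}
\Theta^d=\Theta^s+\sigma,\qquad V^d=\frac{R\Theta^d}{p_m},\qquad U^d=u_m+\frac{aR}{p_m}\Big(\ln\Theta^s+\frac{\sigma}{\Theta^s}\Big)_\xi .
\end{equation}
By \eqref{eigen},
\begin{equation}\label{f}
f:=D\sigma-a\Big(\frac\sigma{\Theta^s}\Big)_{\xi\xi}=t^{-5/4}\sum_{j<N}\big[ty_j'+(\tau_j+\tfrac14)y_j\big]e_j(\eta).
\end{equation}

\subsection{Rarefaction waves}

Parametrize the $i$-th rarefaction curve in \eqref{pattern} as $\mathcal W_i(s)$, where $s=\nu+\lambda_i\in[s_i^-,s_i^+]$. The velocity increases with $s$. We have $s_3^->\nu$, and in the transonic case $0=s_1^-\le s_1^+<\nu$. The centered rarefaction wave is
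\[
\oW^{r_i}=\mathcal W_i(\bar s_i),\qquad \bar s_i=\min\{\max\{\xi/t,s_i^-\},s_i^+\}.
\]
To smooth it, fix a smooth convex $\varrho$ with $\varrho(y)=0$ for $y\le-1$ and $\varrho(y)=y$ for $y\ge1$. Fix also a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
\[
\tilde s_i=s_i^-+\frac1{\sqrt t}\Big[\varrho\Big(\frac{\xi-s_i^-t}{\sqrt t}\Big)-\varrho\Big(\frac{\xi-s_i^+t}{\sqrt t}\Big)\Big],\qquad s_1=\chi\Big(\frac\xi{\sqrt t}\Big)\tilde s_1,\qquad s_3=\tilde s_3,
\]
and $W^{r_i}=(V^{r_i},U^{r_i},\Theta^{r_i})=\mathcal W_i(s_i)$. If the $i$-th wave is trivial, $W^{r_i}$ and $\oW^{r_i}$ denote the constant state.

\begin{lemma}\label{L:rare}
For large $t$ we have $U^{r_i}_\xi\ge0$, and $W^{r_i}=\oW^{r_i}$ except in the zones $|\xi-s_i^\pm t|\le\sqrt t$. In these zones, $W^{r_i}-\oW^{r_i}=O(t^{-1/2})$, the first derivatives of $W^{r_i}$ are $O(t^{-1})$, and the second derivatives are $O(t^{-3/2})$. The residual of $W^{r_i}$ in the Euler equations, and its $\xi$-derivative, are $O(t^{-3/2})$ there.
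\end{lemma}

\begin{proof}
The function $s_i$ is nondecreasing in $\xi$, and equals $\bar s_i$ outside the zones. Let $y=(\xi-s_i^\pm t)/\sqrt t$. In the left zone $\tilde s_i=s_i^-+t^{-1/2}\varrho(y)$, and in the right zone $\tilde s_i=s_i^+-t^{-1/2}(\varrho(y)-y)$. Since $s_1^-=0$, the cutoff only replaces $\varrho$ by $\chi\varrho$. The Euler residual is a smooth multiple of $\partial_ts_i+s_i\partial_\xi s_i$. All the bounds now follow by differentiation, using $(\partial_t+s_i^\pm\partial_\xi)y=-y/(2t)$.
\end{proof}

\subsection{Superposition of the four waves}

Define
\begin{equation}\label{Wbar}
\oW(t,\xi)=W^b+\oW^{r_1}+\oW^d+\oW^{r_3}-w_*-w_m-w^* .
\end{equation}
By a global solution of \eqref{NS} we mean a solution with $w-\oW\in C([\ell,\infty);H^1)$ and $(u,\theta)_{\xi\xi}\in L^2_{loc}([\ell,\infty);L^2)$, for which $v$ and $\theta$ are bounded above and away from zero. We always assume $w_0(0)=w_-$.

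\begin{theorem}[Stability for arbitrary strengths]\label{T1}
Let $\gamma>1$ and $\mu,\kappa>0$, and assume \eqref{pattern} and \eqref{sonic}.

{\rm(i)} There are $\varepsilon_0,\ell_0,C>0$, depending only on the gas and the five states, with the following property. If $\ell\ge\ell_0$ and $\|w_0-\oW(\ell)\|_1\le\varepsilon_0$, then \eqref{NS} has a unique global solution. It satisfies
\begin{equation}\label{stab}
\sup_{t\ge\ell}\|(w-\oW)(t)\|_1\le C\big(\|w_0-\oW(\ell)\|_1+\ell^{-1/24}\big)
\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{\xi}|w(t,\xi)-\oW(t,\xi)|=0 .
\end{equation}

{\rm(ii)} Fix $w_*,w_m,w^*,w_+$ and any $M\ge1$. There are $\delta_0,\ell_0>0$ with the following property. If $\delta_b\le\delta_0$, $\ell\ge\ell_0$, and
\begin{equation}\label{large}
\|w_0-\oW(\ell)\|_1\le M,\qquad v_0\ge M^{-1},\qquad\theta_0\ge M^{-1},
\end{equation}
then \eqref{NS} has a unique global solution, $\|(w-\oW)(t)\|_1$ is bounded, and \eqref{conv} holds.
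\end{theorem}

The Cauchy problem is \eqref{NS} with $\nu=0$, $\xi\in\R$ and no boundary condition. There we take $W^b\equiv w_*=w_-$ and do not impose \eqref{sonic}.

\begin{theorem}[Cauchy problem]\label{T2}
Let $w_-$ and $w_+$ be joined by a 1-rarefaction wave, a contact discontinuity and a 3-rarefaction wave of arbitrary strengths. For every $M\ge1$ there is $\ell_0$ such that, if $\ell\ge\ell_0$ and \eqref{large} holds on $\R$, then the conclusions of Theorem {\rm\ref{T1}(ii)} hold for the Cauchy problem.
\end{theorem}

\noindent{\bf Remark 1.} The condition $\ell\ge\ell_0$ says that the reference waves are initially wide. It plays the role of the small smoothing parameter used for strong rarefaction waves in \cite{NYZ,QW09,HKLO}. For a single layer, $\oW=W^b$ does not depend on time and the condition is void. Letting $\ell\to\infty$ in \eqref{stab} then gives $\|w(t)-W^b\|_1\le C\|w_0-W^b\|_1$. Thus every transonic layer and every expanding subsonic layer is asymptotically stable.

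\medskip\noindent{\bf Remark 2.} We do not treat a strong layer and a large perturbation at the same time. In the statements on large perturbations, $\ell_0$ depends on $M$, so they do not cover all $H^1$ perturbations of one fixed profile. Shocks and compressive subsonic layers are not considered.

\section{Stability Analysis}

We prove the two parts of Theorem \ref{T1} together, and refer to them as case (i) and case (ii). In case (ii) we assume $\delta_b\le v_*/2$, and no constant depends on $w_-$.

\subsection{Wave interaction estimates}

Our ansatz is
\[
W=(V,U,\Theta)=W^b+(W^{r_1}-w_*)+\chi(\xi/\sqrt t)\,(W^d-w_m)+(W^{r_3}-w^*).
\]
Put $P=R\Theta/V$, $\Pi=P-\mu U_\xi/V$ and $h=\kappa\Theta_\xi/V$. The residuals are
\[
F_0=DV-U_\xi,\qquad F_1=DU+\Pi_\xi,\qquad F_2=c_vD\Theta+\Pi U_\xi-h_\xi .
\]
In this subsection we assume that $|y_j|+t|y_j'|$ is bounded. We write $C_*$ for constants which may also depend on this bound and on $N$. The symbol $\cO$ stands for any function with
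\[
\|\cO(t)\|_\infty\le C_*t^{-1},\qquad\|\cO(t)\|_{L^1}\le C_*t^{-7/8}.
\]

\begin{lemma}\label{L:inter}
Let $t\ge\ell$, where $\ell$ is large in terms of $C_*$.

{\rm(a)} We have $c\le V,\Theta,\Pi\le C$ and $|U|+|W_\xi|+|W_{\xi\xi}|\le C$. Near $\xi=0$, $W=W^b$. For $\xi\le\sqrt t$, $(V,\Theta,\Pi)=(V^b,\Theta^b,\Pi^b)+O(t^{-1/2})$. Moreover,
\begin{equation}\label{WWbar}
\|W-\oW\|_1\le Ct^{-1/4}+C_*\max_j|y_j|,\qquad\|W-\oW\|_\infty\le C_*t^{-1/4}.
\end{equation}

{\rm(b)} With $P^{r_i}=R\Theta^{r_i}/V^{r_i}$,
\begin{gather}
F_0=\frac R{p_m}f+\cO,\quad F_1=\cO,\quad F_2=c_vf+\cO,\quad F_{0\xi}=\cO,\quad(\Pi-p_m)f=\cO,\label{res}\\
-D\Pi=\nu^2U^b_\xi+\sum_{i=1,3}\frac{\gamma P^{r_i}}{V^{r_i}}U^{r_i}_\xi+\cO .\label{DPi}
\end{gather}

{\rm(c)} With $n=U^b_\xi+t^{-3/4}$,
\begin{gather}
|h-h^b|+|W_\xi-W^b_\xi|+|W_{\xi\xi}-W^b_{\xi\xi}|\le C|d|\,t^{-1/2}g+C_*t^{-3/4},\label{p1}\\
|U_\xi-U^b_\xi-U^{r_1}_\xi-U^{r_3}_\xi|\le C|d|\,t^{-1}|\eta|g+C_*t^{-5/4},\label{p2}\\
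|U_\xi|+|DU|+|P_\xi|+|DP|+|W_\xi|^2+\Big|V_\xi-\frac{Rd}{p_m}t^{-1/2}\Theta^sg\Big|\le C_*n .\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
The rarefaction fans lie at distance at least $ct$ from the center $\xi=\nu t$ of the contact wave. The cutoff changes $W^d$ only by $O(e^{-ct})$. Also,
\[
|W-W^b|\le C\min\{1,\xi/t\},\qquad |W^b-w_*|\le C(1+\xi)^{-1}.
\]
So $W$ is within $O(t^{-1/2})$ of $W^b$ for $\xi\le\sqrt t$, and within $O(t^{-1/2})$ of one of the other three waves at each $\xi\ge\sqrt t$. Together with Lemma \ref{L:rare}, \eqref{Wd} and $|\sigma|\le C_*t^{-1/4}e^{-c\eta^2}$, this gives (a).

For (b), consider first each wave alone. The layer has zero residuals and $D\Pi^b=-\nu^2U^b_\xi$. For a rarefaction wave, the Euler residual and the viscous terms are $O(t^{-3/2})$ on a set of length $O(\sqrt t)$ and $O(t^{-2})$ on a set of length $O(t)$. Hence they are $\cO$. Moreover, $DP^{r_i}=-\gamma P^{r_i}DV^{r_i}/V^{r_i}$.

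The contact wave has constant pressure $p_m$. By \eqref{Wd} and \eqref{f}, its mass residual is exactly $Rf/p_m$. Since $(c_v+R)a=\kappa p_m/R$, its energy residual is
\[
c_vf-\frac{\kappa p_m}{R}\Big[\ln\Big(1+\frac\sigma{\Theta^s}\Big)-\frac\sigma{\Theta^s}\Big]_{\xi\xi}-\mu\frac{(U^d_\xi)^2}{V^d}.
\]
The last two terms are bounded by $C_*t^{-3/2}e^{-c\eta^2}$, and so are $\cO$. The same bound holds for the momentum residual, for $D(U^d_\xi/V^d)$ and for $f_\xi$.

It remains to bound the interactions. The residual $F_0$ is linear in $W$. Each of $F_1$, $F_2$, $D\Pi$, $DP$ and $P_\xi$ is a sum of terms $\partial W$, $\partial\partial_\xi W$ and $\partial W\,\partial_\xi W$, where $\partial\in\{D,\partial_\xi\}$, with coefficients smooth in $W$. Its difference from the sum of the corresponding expressions for the four waves $W^l$ is therefore bounded by
\[
C\sum_l\big(|\partial W^l|+|\partial\partial_\xi W^l|\big)|W-W^l|+C\sum_{l\ne l'}|\partial W^l||\partial W^{l'}|,
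\]
up to exponentially small cutoff terms. By the first paragraph, this is at most
\[
C_*\Big[\frac{\min\{1,\xi/t\}}{(1+\xi)^2}+\frac{\mathbf 1_{\{\xi\le Ct\}}}{t(1+\xi)}+t^{-3/2}e^{-c\eta^2}\Big].
\]
This function has supremum $O(t^{-1})$ and integral $O(t^{-1}\ln t)$, so it is $\cO$. Finally, $|\Pi-p_m|\le C_*/t$ for $|\xi-\nu t|\le ct$, and $f$ is exponentially small elsewhere. This proves (b).

Part (c) follows from the same decomposition. One uses $\Theta^s_\xi=d\,t^{-1/2}\Theta^sg$, $|g'|\le C|\eta|g$, $|\partial_\xi^j\sigma|\le C_*t^{-1/4-j/2}$, \eqref{layerbd} and Lemma \ref{L:rare}.
\end{proof}

\subsection{Reformulation of the problem}

Let $Z=(\phi,\psi,\vartheta)=w-W$, so that $Z(t,0)=0$. Put
\[
A=\frac vV,\quad B=\frac\theta\Theta,\quad\alpha=\ln A,\quad\beta=\ln B,\quad q=p-P=P\Big(\frac BA-1\Big),\quad S=\frac{u_\xi}v-\frac{U_\xi}V .
\]
Then
\begin{equation}\label{pert}
\begin{cases}
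D\phi=\psi_\xi-F_0,\qquad D\alpha=S-F_0/V,\\
D\psi+q_\xi=\mu S_\xi-F_1,\\
c_vD\vartheta+p\psi_\xi+qU_\xi=(k-h)_\xi+\mu\big(u_\xi^2/v-U_\xi^2/V\big)-F_2 .
\end{cases}
\end{equation}
The entropy perturbation is $\varsigma=R\alpha+c_v\beta$. For a constant $\Lambda>0$ to be chosen, we determine the amplitudes $y_j$, $j<N$, by
\begin{equation}\label{ode}
ty_j'+(\tau_j+\tfrac14)y_j=\Lambda\pi_j,\qquad y_j(\ell)=0,\qquad\text{where }\ \pi_j=t^{-1/4}\int\varsigma\,e_j(\eta)\,d\xi .
\end{equation}
By \eqref{f}, this choice gives
\begin{equation}\label{damp}
\int f\varsigma\,d\xi=\frac\Lambda t\sum_{j<N}\pi_j^2 .
\end{equation}

As in \cite{QW11}, we use the standard local existence and uniqueness theory for \eqref{NS}: a solution continues as long as it stays bounded in $H^1$ and $v,\theta$ stay away from zero. The solution $w$ does not depend on the $y_j$. Given $w$, \eqref{ode} is an ordinary differential system whose right side is continuous in $t$ and smooth in $(y_j)$ while $V$ and $\Theta$ stay away from zero. The computations below that involve higher derivatives or boundary traces are justified by the usual regularization.

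We make the \emph{a priori} assumption that, on $[\ell,T]$,
\begin{equation}\label{apriori}
K^{-1}\le v,\theta,V,\Theta\le K,\qquad\cN(T):=\sup_{[\ell,T]}\|Z\|_1^2+\int_\ell^T\|Z_\xi\|^2dt\le K .
\end{equation}
We write $C_K$ for constants depending also on $K$, but not on $N$ or $\Lambda$. Since $|\pi_j|\le\|e_j\|_{L^2(\R)}\|\varsigma\|$, equation \eqref{ode} gives
\begin{equation}\label{ybd}
|y_j|+t|y_j'|\le C_*\sup_{[\ell,T]}\|Z\| .
\end{equation}
Thus Lemma \ref{L:inter} applies, with $C_*$ now depending on $K$, $N$ and $\Lambda$. No constant depends on $\ell$ or $T$.

In case (i) we fix $K$ in terms of the states, so that the bounds of Lemma \ref{L:inter}(a) lie well inside $[K^{-1},K]$. We assume in addition that $\cN(T)\le\varepsilon_1^2$ for a small $\varepsilon_1$, and we put $\cE=\|Z(\ell)\|_1^2+\ell^{-1/12}$, which we may take to be at most $1$. In case (ii), $K$ is arbitrary and $\cE=1$.

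The constants $c_0,C_0$ depend only on the gas and the states in case (i). In case (ii) they depend also on $M$, but \emph{not on $K$, $N$ or $\Lambda$}.

\begin{proposition}[A priori estimate]\label{P}
One can choose $N$ and $\Lambda$, then $\varepsilon_1$ in case {\rm(i)} or $\delta_0$ in case {\rm(ii)}, and then $\ell_0$, so that under the above assumptions
\[
C_0^{-1}\le v,\theta\le C_0,\qquad\cN(T)+\int_\ell^T\|Z_t\|^2dt\le C_0\cE .
\]
\end{proposition}

\subsection{Energy estimates}

We begin by showing that the pressure perturbation is negligible inside the contact wave.

\begin{lemma}\label{L:press}
Under \eqref{apriori},
\[
|d|\int_\ell^T\!\!\int t^{-1}(1+|\eta|)\,g\,q^2\,d\xi\,dt\le C_*\ell^{-1/12}.
\]
\end{lemma}

\begin{proof}
Let $r=R\vartheta-P\phi=vq$. By \eqref{pert},
\[
Dr=-\gamma P\psi_\xi+(\gamma-1)(k-h)_\xi+\mathcal J,
\]
where
\[
\mathcal J=(\gamma-1)\big[\mu(u_\xi^2/v-U_\xi^2/V)-qu_\xi-F_2\big]+PF_0-\phi DP .
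\]
Combining this with the equation for $\psi$ and integrating by parts, we get
\[
\frac d{dt}\int r\psi=\int\Big[\frac12(V_\xi+\phi_\xi)q^2+\frac\gamma2P_\xi\psi^2-(\gamma-1)\psi_\xi(k-h)-\mu r_\xi S+\psi\mathcal J-rF_1\Big].
\]
We have $|k-h|+|S|+|r_\xi|\le C_K(|Z_\xi|+|W_\xi||Z|)$, and $\|F_j\|\le C_*t^{-7/8}$ by \eqref{res}. Hardy's inequality and \eqref{layerbd} give $\int n|Z|^2\le C_*(\|Z_\xi\|^2+t^{-3/4})$. Also $\|Z\|_\infty\le C_K$ and $\int|Z|^2|Z_\xi|\le C_K\|Z_\xi\|^{3/2}$. Hence \eqref{p3} yields
\[
\Big|\frac d{dt}\int r\psi-\frac{Rd}{2p_m}\,t^{-1/2}\int\Theta^sg\,q^2\Big|\le C_*\big(\|Z_\xi\|^2+\|Z_\xi\|^{3/2}+t^{-3/4}\big).
\]
Multiply by $t^{-1/3}$ and integrate in time, by parts in the first term. By \eqref{apriori} and H\"older's inequality,
\[
|d|\int_\ell^T\!\!\int t^{-5/6}g\,q^2\,d\xi\,dt\le C_*\ell^{-1/12}.
\]
The lemma follows, since $t^{-1}(1+|\eta|)g\le t^{-5/6}g+Ct^{-7/6}$.
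\end{proof}

Our relative entropy is
\[
E=\Pi V\Phi(A)+\tfrac12\psi^2+c_v\Theta\Phi(B).
\]
The usual one has $PV=R\Theta$ in place of $\Pi V$.

\begin{lemma}\label{L:id}
The following identity holds:
\begin{align}
DE&+\big[\psi(\Sigma-\Pi)-(1-B^{-1})k+\beta h\big]_\xi+\frac\mu{vB}(u_\xi-BU_\xi)^2+\frac{\kappa\Theta}v\beta_\xi^2\notag\\
&+\Pi U_\xi\Phi(B/A)-V(D\Pi)\Phi(A)=h\beta_\xi(1-A^{-1})-\Pi F_0\alpha-F_1\psi-F_2\beta .\label{id}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{align*}
D\big(\Pi V\Phi(A)\big)&=V(D\Pi)\Phi(A)+\Pi(1-A^{-1})u_\xi-\Pi\alpha(U_\xi+F_0),\\
D\big(\tfrac12\psi^2\big)&=-\big[\psi(\Sigma-\Pi)\big]_\xi+(\Sigma-\Pi)(u_\xi-U_\xi)-F_1\psi,\\
D\big(c_v\Theta\Phi(B)\big)&=(1-B^{-1})(k_\xi-\Sigma u_\xi)-\beta(h_\xi-\Pi U_\xi+F_2).
\end{align*}
The terms containing $u_\xi$ or $U_\xi$ add up to
\[
\frac\Sigma B(u_\xi-BU_\xi)-\frac\Pi Au_\xi+\Pi U_\xi(1+\beta-\alpha).
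\]
Since $\Sigma=\Pi B/A-(\mu/v)(u_\xi-BU_\xi)$, this equals
\[
-\frac\mu{vB}(u_\xi-BU_\xi)^2-\Pi U_\xi\Phi(B/A).
\]
The heat terms are $[(1-B^{-1})k-\beta h]_\xi+\beta_\xi(h-k/B)$, and $k/B=\kappa\Theta\beta_\xi/v+h/A$. This gives \eqref{id}.
\end{proof}

Define
\begin{align*}
\cD(t)&=\int\Big[\frac{(u_\xi-BU_\xi)^2}{v\theta}+\frac{\beta_\xi^2}v+U^b_\xi\big(\Phi(A)+\Phi(B/A)\big)\Big],\\
\cG(t)&=\frac{d^2}t\int g\,(\alpha^2+\beta^2).
\end{align*}

\begin{lemma}\label{L:ent}
Given $K$ and $L\ge1$, one can choose $N$ and $\Lambda$ so that the following holds. If $\varepsilon_1$ is small in case {\rm(i)}, or $\delta_b$ is small in terms of $K$ in case {\rm(ii)}, and if $\ell$ is large, then
\begin{equation}\label{ent}
\sup_{[\ell,T]}\int E+\int_\ell^T(\cD+L\cG)\,dt\le C\int E(\ell)+C_*\ell^{-1/12}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the layer.} We claim that
\begin{align}
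\int\Big[\frac{\kappa\Theta}v\beta_\xi^2&+U^b_\xi\big(\Pi\Phi(B/A)+\nu^2V\Phi(A)\big)-h^b\beta_\xi(1-A^{-1})\Big]\notag\\
&\ge c\int\Big[\frac{\beta_\xi^2}v+U^b_\xi\big(\Phi(A)+\Phi(B/A)\big)\Big].\label{coer}
\end{align}
In case (ii) this follows from \eqref{layerbd}, which gives
\[
|h^b\beta_\xi(1-A^{-1})|\le\frac{\kappa\Theta}{2v}\beta_\xi^2+C_K\delta_bU^b_\xi\Phi(A).
\]

In case (i), write $1-A^{-1}=(1-B^{-1})+(B^{-1}-A^{-1})$. By \eqref{layerkey},
\[
-\int h^b\beta_\xi(1-B^{-1})=\int h^b_\xi\,\Phi(B^{-1})\ge0 .
\]
Choose $\epsilon\in(0,1)$ with $G_0<2(1-\epsilon)^2$. For large $\ell$,
\[
(h^b)^2\le2(1-\epsilon)^2\,\frac{\kappa\Theta}V\,\Pi U^b_\xi .
\]
Indeed, for $\xi\le\sqrt t$ this follows from \eqref{layerkey} and Lemma \ref{L:inter}(a), and for $\xi\ge\sqrt t$ from $(h^b)^2\le Ct^{-1}U^b_\xi$. Therefore
\[
|h^b\beta_\xi(\alpha-\beta)|\le(1-\epsilon)\Big[\frac{\kappa\Theta}V\beta_\xi^2+\frac12\Pi U^b_\xi(\alpha-\beta)^2\Big].
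\]
Up to factors $1+O(\varepsilon_1)$, the quantities $B^{-1}-A^{-1}$, $\Phi(B/A)$ and $v$ equal $\alpha-\beta$, $\frac12(\alpha-\beta)^2$ and $V$. So \eqref{coer} holds for small $\varepsilon_1$.

\textbf{Step 2: integration of \eqref{id}.} The boundary terms vanish because $Z(t,0)=0$. By \eqref{res} and \eqref{damp}, the three residual terms contribute $-\Lambda t^{-1}\sum\pi_j^2$, plus an error bounded by $\int|\cO||Z|$. Insert \eqref{DPi} and \eqref{p2}, and drop the nonnegative terms containing $U^{r_i}_\xi$. Note that $\Phi(B/A)\le C_Kq^2$. By \eqref{p1}, for any $\epsilon'>0$,
\[
\int|(h-h^b)\beta_\xi(1-A^{-1})|\le\epsilon'\cD+C_K\cG/\epsilon'+C_*t^{-3/2}/\epsilon' .
\]
With \eqref{coer} we obtain, for some $c_1>0$ depending only on the gas and the states,
\begin{equation}\label{ent1}
\frac d{dt}\int E+2c_1\cD+\frac\Lambda t\sum_{j<N}\pi_j^2\le C_K\cG+C_*\mathcal R,
\end{equation}
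where
\[
\mathcal R=\frac{|d|}t\int(1+|\eta|)\,g\,q^2+t^{-5/4}+t^{-7/8}\|Z\|_\infty .
\]
Since $\|Z\|_\infty\le C_K\|Z_\xi\|^{1/2}$, Lemma \ref{L:press} and H\"older's inequality give $\int_\ell^T\mathcal R\,dt\le C_*\ell^{-1/12}$.

\textbf{Step 3: the contact wave.} Extend $\alpha$ and $\beta$ by zero to $\xi<0$. In the variable $\xi$, the upper bound in \eqref{gap} reads
\[
\frac1t\int\Theta^sg\beta^2\le\frac1t\sum_{j<N}\Big(t^{-1/4}\int\beta e_j\Big)^2+\frac a{\tau_N}\|\beta_\xi\|^2 .
\]
Now $(c_v+R)\beta=\varsigma+R(\beta-\alpha)$ and $|\beta-\alpha|\le C_K|q|$. The lower bound in \eqref{gap} gives
\[
\sum_{j<N}\Big(t^{-1/4}\int(\beta-\alpha)e_j\Big)^2\le\int\Theta^sg(\beta-\alpha)^2 .
\]
Hence
\[
\cG\le\frac Ct\sum_{j<N}\pi_j^2+\frac{C_K}{\tau_N}\cD+C_K\mathcal R .
\]
The constants $C$ and $C_K$ here and in \eqref{ent1} do not depend on $N$ or $\Lambda$. We can therefore take $N$ and $\Lambda$ so large that
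\[
(C_K+c_1L)\,\cG\le c_1\cD+\frac\Lambda t\sum_{j<N}\pi_j^2+C_*\mathcal R .
\]
Adding this to \eqref{ent1} and integrating in time proves \eqref{ent}.
\end{proof}

We collect the lower order terms of the remaining estimates in
\[
\fr=(|W_\xi|+|W_{\xi\xi}|)(|\alpha|+|\beta|)+|F_0|+|F_1|+|F_2|+|F_{0\xi}| .
\]
By \eqref{layerbd}, \eqref{res} and \eqref{p1},
\[
\|\fr\|^2\le C_K\delta_b\cD+C\cG+C_*t^{-3/2}.
\]
In case (i), take $L=1$. Then $C_K$ and $C_*$ depend only on the gas and the states. In case (ii), $\int E(\ell)\le C_0$ by \eqref{large}, \eqref{WWbar} and $y_j(\ell)=0$. With $K$ fixed, we can then make $\int_\ell^T\|\fr\|^2dt$ as small as we wish by choosing $L$, then $N$ and $\Lambda$, and then $\delta_0$ and $\ell_0$. So in both cases we may assume that
\begin{equation}\label{basic}
\sup_{[\ell,T]}\int E+\int_\ell^T\big(\cD+C_K\|\fr\|^2\big)dt\le C_0\cE
\end{equation}
for each of the finitely many constants $C_K$ which occur below. We shall use
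\begin{equation}\label{conv1}
\psi_\xi=(u_\xi-BU_\xi)+(B-1)U_\xi,\quad\vartheta_\xi=\theta\beta_\xi+(B-1)\Theta_\xi,\quad\phi_\xi=v\alpha_\xi+(A-1)V_\xi .
\end{equation}
In each formula the last term is bounded by $C_K\fr$.

\begin{lemma}\label{L:zero}
We have $C_0^{-1}\le v\le C_0$ and
\[
\sup_{[\ell,T]}\|Z\|^2+\int_\ell^T\big(\|\psi_\xi\|^2+\|\vartheta_\xi\|^2+\|(1+\theta)\beta_\xi\|^2\big)dt\le C_0\cE .
\]
\end{lemma}

\begin{proof}
In case (i) this follows from \eqref{basic} and \eqref{conv1}. Consider case (ii). Let $b_1(t)$ be the supremum of $B$ over $\{B>2\}$, where a supremum over the empty set is $0$. Integrating the derivative of $(\sqrt B-\sqrt{3/2})_+$ gives
\begin{equation}\label{b1}
b_1\le C\Big(\int_{\{B>3/2\}}\sqrt B\,|\beta_\xi|\Big)^2\le C_0\|v\|_\infty\cD .
\end{equation}

\textbf{Step 1: bounds for $v$.} Use the variable $x=\xi-\nu t$, in which $D=\partial_t$. The interval $I=[x,x+1]$ lies in the domain for $t\ge t_x=\max\{\ell,-x/\nu\}$. Moreover $c_0\le v(t_x,x)\le C_0$, since this is an initial or a boundary value. Let $\langle\cdot\rangle$ be the average over $I$. By \eqref{basic}, the averages of $v$, $\theta$, $|\ln v|$, $|\ln\theta|$ and $|u|$ are at most $C_0$. By Jensen's inequality, $\langle v\rangle$ and $\langle p\rangle$ are at least $c_0$.

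For $y\in I$ put
\[
\Xi(t,y)=\exp\Big(-\langle\ln v\rangle-\frac1\mu\int_I\int_{y'}^yu(t,y'')\,dy''dy'\Big)\in[c_0,C_0].
\]
The equations $\mu(\ln v)_t=p-\Sigma$ and $\Sigma_x=-u_t$ give
\[
\mu(\Xi v)_t+\langle p\rangle\,\Xi v=R\,\Xi\theta .
\]
Let $\Gamma(t,t')=\exp\big(-\mu^{-1}\int_{t'}^t\langle p\rangle\big)\le e^{-c_0(t-t')}$. Then, up to factors in $[c_0,C_0]$,
\begin{equation}\label{rep}
v(t,y)\asymp\Gamma(t,t_x)\,v(t_x,y)+\int_{t_x}^t\Gamma(t,t')\,\theta(t',y)\,dt' .
\end{equation}
Taking $y=x$ and using \eqref{b1}, we find $\|v(t)\|_\infty\le C_0+C_0\int_\ell^t\cD\|v\|_\infty dt'$. Gronwall's inequality gives $v\le C_0$.

Averaging \eqref{rep} over $y$ gives $\Gamma(t,t_x)+\int_{t_x}^t\Gamma\,dt'\ge c_2$, for a constant $c_2$ of type $c_0$. By \eqref{basic}, there is $\lambda\le C_0$ such that the set of times where $\cD>\lambda$ has measure at most $c_2/2$. At all other times
\[
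|\beta(t',x)|\le\langle|\beta|\rangle+(\langle v\rangle\cD)^{1/2}\le C_0,
\]
so that $\theta(t',x)\ge c_0$. Since $\Gamma\le1$, \eqref{rep} with $y=x$ gives $v\ge c_0$.

\textbf{Step 2: the bound for $\psi_\xi$.} Let $\Omega(t)=\{|\psi|>1\}\cup\{B>2\}$. Since $|Z|\ge c$ on $\Omega$,
\[
\int_\ell^T|\Omega(t)|\,dt\le C\int_\ell^T\|Z\|^4\|Z_\xi\|^2dt\le C_K .
\]
Also $|W_\xi|+|DU|\le C_*(\delta_b+\ell^{-1/2})$. Consider a term which is supported in $\Omega$ and is bounded by $C_K(|W_\xi|+|DU|)(1+|Z_\xi|^2)$. Its space-time integral is at most $1$ if $\delta_0$ and $1/\ell_0$ are small. We denote the spatial integrals of such terms by $o(t)$.

Let $\bar\theta$ be the upper bound for $\Theta$ in Lemma \ref{L:inter}(a). Let $\zeta(\theta)$ be smooth and nondecreasing, equal to $0$ for $\theta\le2\bar\theta$ and to $1$ for $\theta\ge3\bar\theta$. Multiplying the temperature equation in \eqref{NS} by $\zeta(\theta)$ gives
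\[
\int\frac{\mu\zeta u_\xi^2}v=c_v\frac d{dt}\int\!\!\int_0^\theta\zeta+\int\frac{\kappa\zeta'\theta_\xi^2}v+\int\zeta pu_\xi .
\]
Here $\int\!\int_0^\theta\zeta\le C_0$ and $\int\zeta'\theta_\xi^2\le C_0\cD+o(t)$. By \eqref{b1},
\[
\int\zeta p^2\le C_0b_1\int_{\{B>2\}}\theta\le C_0\cD .
\]
Hence $\int_\ell^T\!\int\zeta u_\xi^2\le C_0$. On $\{\theta\le3\bar\theta\}$ we use \eqref{basic} and \eqref{conv1}. Altogether, $\int_\ell^T\|\psi_\xi\|^2dt\le C_0$.

\textbf{Step 3: the bound for $\vartheta_\xi$.} Let $Q=c_v\theta+\frac12\psi^2$ and $\bar Q=2c_v\bar\theta+\frac12$. Then $\{Q>\bar Q\}\subset\Omega$, and $\int_\Omega(1+Q)\le C_0$. From \eqref{NS},
\[
DQ=(k-\psi\Sigma)_\xi-\Sigma U_\xi-\psi DU,\qquad D\psi=-\Sigma_\xi-DU .
\]
Multiply the first equation by $(Q-\bar Q)_+$ and the second by $j'(\psi)$, where $j(\psi)=(\psi^2-1)_+^2$. Note that $8\psi^2\le j''\le12\psi^2$ for $|\psi|>1$, and that $\psi^2p^2\le C_0Q^3$. We get
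\begin{align*}
\frac d{dt}\|(Q-\bar Q)_+\|^2+c_0\int_{\{Q>\bar Q\}}\theta_\xi^2&\le C_0\int_\Omega(\psi^2\psi_\xi^2+Q^3)+o(t),\\
\frac d{dt}\int j(\psi)+c_0\int_{\{|\psi|>1\}}\psi^2\psi_\xi^2&\le C_0\int_\Omega Q^3+o(t).
\end{align*}
If $\|\psi\|_\infty>1$, then $\|\psi\|_\infty^2\le\|\psi\|_\infty^4\le C_0\|\psi_\xi\|^2$. With \eqref{b1} this shows that
\[
b(t):=\sup_{\Omega(t)}Q\le C_0(\cD+\|\psi_\xi\|^2),\qquad\text{so}\qquad\int_\ell^Tb\,dt\le C_0 .
\]
Moreover,
\[
\int_\Omega Q^3\le C_0\,b\,\big(1+\|(Q-\bar Q)_+\|^2\big),\qquad\int_{\{|\psi|\le1\}}\psi^2\psi_\xi^2\le\|\psi_\xi\|^2 .
\]
Add a large multiple of the second differential inequality to the first and apply Gronwall's inequality. This gives
\[
\sup_{[\ell,T]}\|(Q-\bar Q)_+\|^2+\int_\ell^T\!\!\int_{\{Q>\bar Q\}}\theta_\xi^2\le C_0 .
\]
On $\{Q>\bar Q\}$ we have $\theta\beta_\xi=\theta_\xi-B\Theta_\xi$. On its complement $\theta$ is bounded and \eqref{basic} applies. The lemma now follows from \eqref{conv1}.
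\end{proof}

\begin{lemma}\label{L:one}
Let $X=\psi_\xi/v$ and $Y=\vartheta_\xi/v$. Then
\[
\sup_{[\ell,T]}\|(\alpha_\xi,X,Y)\|^2+\int_\ell^T\big(\|(1+\theta)\alpha_\xi\|^2+\|X_\xi\|^2+\|Y_\xi\|^2+\|Z_t\|^2\big)dt\le C_0\cE .
\]
\end{lemma}

\begin{proof}
We treat both cases together. Put $\mathcal I=\int_\ell^T\|X_\xi\|^2dt<\infty$. By Lemma \ref{L:zero},
\begin{equation}\label{th4}
\int_\ell^T\|\vartheta\|_\infty^4dt\le C_0,\qquad\int_\ell^T\|X\|_\infty^2dt\le C_0\sqrt{\cE\mathcal I}.
\end{equation}

\textbf{Step 1.} From \eqref{pert}, $\mu D\alpha_\xi=D\psi+q_\xi+F_1-\mu(F_0/V)_\xi$. Multiplying by $\alpha_\xi$ gives
\[
D\Big(\frac\mu2\alpha_\xi^2-\psi\alpha_\xi\Big)+(\psi D\alpha)_\xi=\psi_\xi D\alpha+\alpha_\xi\big[q_\xi+F_1-\mu(F_0/V)_\xi\big].
\]
Here $q_\xi=p(\beta_\xi-\alpha_\xi)+P_\xi(B/A-1)$ and $|D\alpha-X|\le C_K\fr$. At $\xi=0$ we have $F_0=0$ and $\nu\alpha_\xi=D\alpha=X$. Hence
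\[
\frac d{dt}\int\Big(\frac\mu2\alpha_\xi^2-\psi\alpha_\xi\Big)+\frac12\int p\alpha_\xi^2\le C_0\int(\theta\beta_\xi^2+\psi_\xi^2)+C\|X\|_\infty^2+C_K\|\fr\|^2 .
\]
Integrate in time, and use $(1+\theta)^2\le C\theta+C\vartheta^4$ together with \eqref{th4}. We obtain
\begin{equation}\label{al}
\sup_{[\ell,T]}\|\alpha_\xi\|^2+\int_\ell^T\|(1+\theta)\alpha_\xi\|^2dt\le C_0\big(\cE+\sqrt{\cE\mathcal I}\big).
\end{equation}

\textbf{Step 2.} We have $S=X+(A^{-1}-1)U_\xi/V$ and $k-h=\kappa Y+(A^{-1}-1)h$. So \eqref{pert} takes the form
\[
D\psi=\mu X_\xi+\mathcal F_1,\qquad c_vD\vartheta=\kappa Y_\xi+\mathcal F_2,
\]
where
\begin{align*}
|\mathcal F_1|&\le C_0(1+\theta)(|\alpha_\xi|+|\beta_\xi|)+C_K\fr,\\
|\mathcal F_2|&\le C_0\big(|\alpha_\xi|+(1+\theta)|\psi_\xi|+\psi_\xi^2\big)+C_K\fr .
\end{align*}
Use $D(\frac12vX^2)=X(D\psi)_\xi-\frac12u_\xi X^2$, and $D\psi=\nu vX$ at $\xi=0$. This gives
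\begin{equation}\label{X}
\frac d{dt}\int\frac{vX^2}2+\frac\nu2vX^2\Big|_{\xi=0}+\mu\|X_\xi\|^2=-\int X_\xi\mathcal F_1-\frac12\int u_\xi X^2 .
\end{equation}
By interpolation,
\[
\int|u_\xi|X^2\le C_0(1+\|X\|_\infty)\|X\|^2\le\frac\mu2\|X_\xi\|^2+C_0\big(\|X\|^2+\|X\|^4\big).
\]
Since $\int_\ell^T\|X\|^2dt\le C_0\cE$, Gronwall's inequality and \eqref{al} give
\[
\sup_{[\ell,T]}\|X\|^2+\mathcal I\le C_0\big(\cE+\sqrt{\cE\mathcal I}\big).
\]
Thus $\mathcal I\le C_0\cE$, which proves the bounds for $\alpha_\xi$ and $X$.

\textbf{Step 3.} We now know that $\sup\|X\|^2\le C_0\cE$. With \eqref{th4} this gives $\int_\ell^T\|\mathcal F_2\|^2dt\le C_0\cE$. The analogue of \eqref{X} for $Y$ yields
\[
c_v\frac d{dt}\int vY^2+\kappa\|Y_\xi\|^2\le C\|\mathcal F_2\|^2+C_0\|Y\|^2+C_0\|X\|_\infty^2\|Y\|^2 .
\]
Lemma \ref{L:zero}, \eqref{th4} and Gronwall's inequality give the bounds for $Y$. Finally, the bound for $Z_t=DZ-\nu Z_\xi$ follows from the equations and \eqref{conv1}.
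\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Lemmas \ref{L:zero} and \ref{L:one}, together with \eqref{conv1}, give all the assertions except the lower bound for $\theta$. In case (i) that bound follows from the smallness of $Z$.

In case (ii), \eqref{th4} shows that the set of times at which $\|\vartheta\|_\infty>\frac12\inf\Theta$ has measure at most $C_0$. So for each $t$ there is $t'\in[\ell,t]$, possibly $t'=\ell$, with $t-t'\le C_0$ and $\inf\theta(t')\ge c_0$. Since $v\ge c_0$ and $\theta\le C_0$,
\[
c_vD\theta-\kappa\Big(\frac{\theta_\xi}v\Big)_\xi=\frac{\mu u_\xi^2-R\theta u_\xi}v\ge-\frac{R^2\theta^2}{4\mu v}\ge-C_0\theta .
\]
Comparison with $c_0e^{-C_0(t-t')}$ gives $\inf\theta(t)\ge C_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $y_j(\ell)=0$, \eqref{WWbar} gives $\|Z(\ell)\|_1\le\|w_0-\oW(\ell)\|_1+C\ell^{-1/4}$. In case (i), take $\varepsilon_0$ and $1/\ell_0$ so small that $C_0\cE\le\varepsilon_1^2/2$. In case (ii), $C_0$ does not depend on $K$, and we take $K$ larger than $2C_0$ and than twice the bounds for $V^{\pm1}$ and $\Theta^{\pm1}$ in Lemma \ref{L:inter}(a).

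In both cases the a priori assumptions hold strictly at $t=\ell$, and Proposition \ref{P} and Lemma \ref{L:inter}(a) improve them strictly. By continuation, $w$ and the $y_j$ exist globally, and Proposition \ref{P} holds with $T=\infty$. Together with \eqref{WWbar} and \eqref{ybd}, this gives \eqref{stab} in case (i) and the $H^1$ bound in case (ii).

Since $Z_t\in L^2(\ell,\infty;L^2)$ and $Z$ is bounded in $H^1$, the map $t\mapsto Z(t)$ is uniformly continuous in $L^\infty$. Also $\|Z\|_\infty^4\le4\|Z\|^2\|Z_\xi\|^2$ is integrable in time. Hence $\|Z(t)\|_\infty\to0$, and \eqref{conv} follows from \eqref{WWbar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Repeat the proof of case (ii) on $\R$, with $\nu=0$, $W^b\equiv w_-$, $\chi\equiv1$ and $t_x=\ell$. The fans still lie at distance at least $ct$ from the contact wave, and all interactions in Lemma \ref{L:inter} are now exponentially small. There are no boundary terms. Lemma \ref{L:layer}, Hardy's inequality and the condition on $\delta_b$ were used only for terms containing the layer, and these terms vanish. All other steps are unchanged.
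\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} A. Azouani, E. S. Titi, Feedback control of nonlinear dissipative systems by finite determining parameters: a reaction-diffusion paradigm. Evol. Equ. Control Theory, 3 (2014), 579--594.

\bibitem{DP} C. J. van Duyn, L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation. Nonlinear Anal., 1 (1977), 223--233.

\bibitem{HoW} H. Hong, T. Wang, Stability of stationary solutions to the inflow problem of full compressible Navier-Stokes equations with a large initial perturbation. SIAM J. Math. Anal., 49 (2017), 2138--2166.

\bibitem{HLM} F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier-Stokes system. Arch. Ration. Mech. Anal., 197 (2010), 89--116.

\bibitem{HLS} F. Huang, J. Li, X. Shi, Asymptotic behavior of solutions to the full compressible Navier-Stokes equations in the half space. Commun. Math. Sci., 8 (2010), 639--654.

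\bibitem{HW} F. Huang, T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier-Stokes system. Indiana Univ. Math. J., 65 (2016), 1833--1875.

\bibitem{HKLO} X. Huang, M.-J. Kang, H. Lee, H. Oh, Long-time dynamics toward a generic composite wave for the inflow problem of the Navier-Stokes-Fourier system. arXiv:2608.23186.

\bibitem{J} S. Jiang, Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains. Comm. Math. Phys., 200 (1999), 181--193.

\bibitem{KVW} M.-J. Kang, A. Vasseur, Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier-Stokes-Fourier equations. Arch. Ration. Mech. Anal., 249 (2025).

\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas. J. Appl. Math. Mech., 41 (1977), 273--282.

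\bibitem{LL} J. Li, Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier-Stokes system in unbounded domains with large data. Arch. Ration. Mech. Anal., 220 (2016), 1195--1208.

\bibitem{LL26} J. Li, Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations. arXiv:2611.11528.

\bibitem{M} A. Matsumura, Inflow and outflow problems in the half space for a one-dimensional isentropic model system of compressible viscous gas. Methods Appl. Anal., 8 (2001), 645--666.

\bibitem{MN} A. Matsumura, K. Nishihara, Large-time behaviors of solutions to an inflow problem in the half space for a one-dimensional system of compressible viscous gas. Comm. Math. Phys., 222 (2001), 449--474.

\bibitem{NYZ} K. Nishihara, T. Yang, H. Zhao, Nonlinear stability of strong rarefaction waves for compressible Navier-Stokes equations. SIAM J. Math. Anal., 35 (2004), 1561--1597.

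\bibitem{QW09} X. Qin, Y. Wang, Stability of wave patterns to the inflow problem of full compressible Navier-Stokes equations. SIAM J. Math. Anal., 41 (2009), 2057--2087.

\bibitem{QW11} X. Qin, Y. Wang, Large-time behavior of solutions to the inflow problem of full compressible Navier-Stokes equations. SIAM J. Math. Anal., 43 (2011), 341--366; arXiv:1006.3048.

\bibitem{SZ} D. Serre, K. Zumbrun, Boundary layer stability in real vanishing viscosity limit. Comm. Math. Phys., 221 (2001), 267--292.

\bibitem{WYY} Y. Wang, Y.-F. Yang, Q. Yu, Existence of large boundary layer solutions to inflow problem of 1D full compressible Navier-Stokes equations. arXiv:2504.21830.

\bibitem{Z1} T. Zheng, The stability of strong viscous contact discontinuity to an inflow problem for full compressible Navier-Stokes equations. arXiv:1409.5329.

\bibitem{Z2} T. Zheng, Asymptotic behavior of solutions toward the strong contact discontinuity for compressible Navier-Stokes equations with Cauchy problem. arXiv:2003.02361.

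\end{thebibliography}
\end{document}
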